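# The Blanc–Delorme theorem by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G/H$ be a $p$-adic reductive symmetric space. Blanc and Delorme determined the $H$-invariant linear forms on a generic representation induced from a $\sigma$-parabolic subgroup, and showed that these forms depend rationally on the inducing character. Their proof and the recent one of Chen and Matringe both use derived functors. We give a short proof of the full theorem that uses neither derived functors nor convergence estimates. They are replaced by an explicit $H$-equivariant truncation operator on the universal family of induced representations.

## 1. The theorem

Let $F$ be a non-archimedean local field of characteristic $0$, with valuation $\mathrm{val}:F\to\mathbb Z\cup\{+\infty\}$ and uniformizer $\varpi$. Algebraic groups are defined over $F$ and are identified with their groups of $F$-points. Gothic letters denote Lie algebras.

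Let $G$ be a connected reductive group, $\sigma$ an $F$-involution of $G$, and $H$ an open algebraic subgroup of the fixed group of $\sigma$. Let $P=MU$ be a parabolic subgroup such that $\bar P=\sigma(P)=M\bar U$ is opposite to $P$, where $M=P\cap\bar P$. Let $(\delta,V)$ be a finitely generated admissible complex representation of $M$, extended trivially on $U$.

Let $X$ be the identity component of the group of unramified characters $\chi$ of $M$ with $\chi\circ\sigma=\chi^{-1}$. It is a complex torus. Let $B$ be its algebra of regular functions, and for $m\in M$ define $b_m\in B^\times$ by $b_m(\chi)=\chi(m)$.

For a representation $E$ of a group $\Gamma$, let $E(\Gamma)$ be the span of the vectors $\gamma e-e$. Put $E_\Gamma=E/E(\Gamma)=H_0(\Gamma,E)$, and write $[e]$ for the class of $e$. The dual of $E_\Gamma$ is $(E^*)^\Gamma$.

For a smooth representation $E$ of a closed subgroup $S\subset\Gamma$, let $\mathrm{ind}_S^\Gamma E$ be the space of locally constant functions $\varphi:\Gamma\to E$, compactly supported modulo $S$, with $\varphi(\gamma s)=s^{-1}\varphi(\gamma)$. The group $\Gamma$ acts by left translation.

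Let $\mathcal O$ be the union of the open $(H,P)$-double cosets, and put
$$I_\chi=\mathrm{ind}_P^G(\delta\otimes\chi),\qquad J_\chi=\{\varphi\in I_\chi:\ \operatorname{supp}\varphi\subset\mathcal O\}.$$
Fix a compact open subgroup $K$ with $G=KP$. Restriction to $K$ identifies every $I_\chi$ with $I=\mathrm{ind}_{K\cap P}^K V$. Write $\varphi_\chi\in I_\chi$ for the extension of $\varphi\in I$.

Let $\mathcal W$ be any set of representatives $x$ of the open double cosets such that $\sigma(x)^{-1}x\in M$. Such sets exist by Lemma 1. Put
$$M_x=M\cap x^{-1}Hx,\qquad D=\bigoplus_{x\in\mathcal W}V_{M_x},\qquad\text{so that}\quad D^*=\bigoplus_{x\in\mathcal W}(V^*)^{M_x}.$$

**Theorem (Blanc–Delorme).** *There is a nonzero $q\in B$, a finite product of factors $1-cb_m$ with $c\in\mathbb C^\times$ and $m\in M$, such that the following hold.*

*(i) For every $\chi\in X$, the map*
$$\varphi\longmapsto\Big(\int_{H/xM_xx^{-1}}[\varphi(hx)]\,dh\Big)_{x\in\mathcal W}\tag{1}$$
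*induces an isomorphism $(J_\chi)_H\to D$.*

*(ii) If $q(\chi)\neq0$, the inclusion $J_\chi\subset I_\chi$ induces an isomorphism $(J_\chi)_H\to(I_\chi)_H$.*

*(iii) For $q(\chi)\ne0$, let $\eta\mapsto j(\chi,\eta)$ be the isomorphism $D^*\to(I_\chi^*)^H$ given by (i) and (ii). For all $\eta\in D^*$ and $\varphi\in I$, the function $\chi\mapsto q(\chi)\langle j(\chi,\eta),\varphi_\chi\rangle$ extends to an element of $B$.*

This is the *Théorème principal* of [BD], without the simplifying assumption $\mathcal O=HP$ made in the introduction there (see [BD, Théorème 2]). The representatives used in [BD] are allowed here. They conjugate a maximal $\sigma$-split torus of $M$ to a $\sigma$-split torus, so $\sigma(x)^{-1}x$ centralizes the former torus and lies in $M$.

## 2. Earlier proofs, and what is new

Surjectivity in (ii) is a computation of coinvariants on the non-open double cosets. Injectivity says that invariant forms extend from $J_\chi$ to $I_\chi$. This is the difficult half, because taking coinvariants is not left exact.

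* Blanc and Delorme [BD] control the kernel by a first homology group. For this they develop smooth homology: projective resolutions, Shapiro's lemma, passage to quotient groups, and the action of the centre. They also determine the structure of each stabilizer $H\cap xPx^{-1}$.
* The simplest earlier proof I know is that of Chen and Matringe [CM]. They prove a more general theorem, which covers other orbits, coefficient fields and base fields. They replace smooth homology by Ext groups of smooth representations. They use Frobenius reciprocity in all degrees, the action of central elements on Ext, and long exact sequences. The forms are constructed over the fraction field of $B$, and a further argument bounds their denominators [CM, §§1, 2, 4.2].
* For sufficiently dominant $\chi$, the forms can also be obtained from convergent integrals. This requires estimates near the boundary of $\mathcal O$ [BD, §§2.7–2.9] and Lagier's growth bounds [La]. For scalar-valued distributions there are methods based on Igusa zeta integrals [Sa], [HS].

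**The new step is Lemma 2.** Over $B$, one formula defines $H$-equivariant maps from the whole induced representation to its open part, and every vector of the open part is fixed by one of these maps. Injectivity over $B$ follows at once, with no information about the non-open orbits and no finiteness assumption on $\delta$.

This also shortens the rest of the proof. On a non-open orbit we only have to annihilate coinvariants, so it suffices to exhibit some elements of the stabilizer; its structure is not needed. Parts (ii) and (iii) then follow together from one pair of identities over $B$. Only the proof is new, and I do not treat the additional generality of [CM].

Several ingredients are borrowed.

* Working over $B$ and annihilating boundary terms with a central element is the method of [Wa, IV.1] and [BD].
* The elements $z$ and $\exp(Y+\sigma Y)$ in Lemma 4 come from [BD], which adapts an idea of [CD]. A cancellation of roots like the one in Lemma 4 occurs in a remark in [CM, §3].
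* Functions vanishing on the boundary of $\mathcal O$ are used for analytic estimates in [BrD] and [BD], and [CM] uses a determinant for that purpose.
* The truncation is close in spirit to the Radon transform along generic horospheres [SV, §5.4], and to the treatment of zeta integrals as formal Laurent series.

### Results quoted

We use the basic structure theory of reductive groups. This includes the fact that the fixed group of an involution is reductive, hence unimodular. We also use three standard results, all of which are used in [BD] as well.

**(A)** Every parabolic subgroup of $G$ contains a $\sigma$-stable maximal split torus of $G$, and $H\backslash G/P$ is finite [HW, 2.4, 6.15, 6.16].

**(B)** (Jacquet) If $LN$ is a parabolic subgroup of $M$ with unipotent radical $N$, then $V_N$ is a finitely generated admissible representation of $L$ [BZ2, 2.3].

**(C)** Let an $l$-group, countable at infinity, act with finitely many orbits on a nonempty $l$-space (a totally disconnected locally compact Hausdorff space). Then some orbit is open, and each orbit is homeomorphic to the quotient of the group by a stabilizer. Moreover, restriction of locally constant compactly supported functions to a closed subset of an $l$-space is surjective [BZ1, 1.5, 1.6, 1.8].

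## 3. An equation for the boundary

For $g\in G$, let $d(g)$ be the determinant of the composite
$$\mathfrak u\xrightarrow{\ \mathrm{Ad}(g)\ }\mathfrak g\longrightarrow\mathfrak g/\bar{\mathfrak p}\cong\mathfrak u .$$
Then $d(\bar pgp)=d(\bar p)d(g)d(p)$ for $\bar p\in\bar P$ and $p\in P$. For $m\in M$ we have $d(\sigma m)=\det(\mathrm{Ad}(m)|\bar{\mathfrak u})=d(m)^{-1}$. Define a continuous function
$$\nu:G\to\mathbb Z\cup\{+\infty\},\qquad \nu(g)=\mathrm{val}\ d(\sigma(g)^{-1}g).$$
For $h\in H$ and $p=mu\in P$, the definitions give
$$\nu(hgp)=\nu(g)+\nu(p),\qquad \nu(p)=2\,\mathrm{val}\det(\mathrm{Ad}(m)|\mathfrak u).\tag{2}$$
Writing $\mathfrak p'=\mathrm{Ad}(x)\mathfrak p$ and $\mathfrak u'=\mathrm{Ad}(x)\mathfrak u$ for $x\in G$, they also give
$$\nu(x)<\infty\iff\mathfrak u'\cap\sigma\mathfrak p'=0.\tag{3}$$

**Lemma 1.** *We have $\mathcal O=\{\nu<\infty\}$. Every open double coset contains an $x$ with $\sigma(x)^{-1}x\in M$. For any such $x$, the group $P\cap x^{-1}Hx$ equals $M_x$ and is unimodular, and $b_m=1$ for all $m\in M_x$.*

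*Proof.* The set $\{\nu=\infty\}$ is a union of double cosets. It is the zero set of a regular function equal to $1$ at the identity, so it has empty interior and does not meet $\mathcal O$. Conversely, if $\nu(x)<\infty$, then $\mathfrak g=\mathfrak u'\oplus\sigma\mathfrak p'$ by (3). Since $\sigma Y=(Y+\sigma Y)-Y$, we get $\mathfrak g=\mathfrak h+\mathfrak p'$. Thus $HxP$ is open.

The set $\{d\ne0\}$ is the big cell $\bar UMU$. Indeed, by the Bruhat decomposition it suffices to consider $g$ normalizing a maximal split torus of $M$. Such a $g$ permutes the root spaces, so $d(g)\neq0$ forces $\mathrm{Ad}(g)\mathfrak u=\mathfrak u$, that is, $g\in P$.

For $x\in\mathcal O$ we can therefore write $y=\sigma(x)^{-1}x$ uniquely as $\bar umu$. The relation $\sigma(y)^{-1}=y$ gives $\bar u=\sigma(u)^{-1}$. Replacing $x$ by $xu^{-1}$ then replaces $y$ by $m$.

Now suppose $y\in M$. The group $x^{-1}Hx$ is open in the fixed group of the involution $g\mapsto y^{-1}\sigma(g)y$, which exchanges $P$ and $\bar P$. So $P\cap x^{-1}Hx$ lies in $M$. It is open in the fixed group of an involution of $M$, hence unimodular. For $m\in M_x$ we have $b_m=b_{y^{-1}\sigma(m)y}=b_m^{-1}$. As $X$ is connected, $b_m=1$. ∎

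## 4. Truncation

Let $P$ act on $W=V\otimes B$ by $mu\cdot(v\otimes b)=\delta(m)v\otimes b_mb$. Put
$$I_B=\mathrm{ind}_P^GW,\qquad J_B=\{\varphi\in I_B:\ \operatorname{supp}\varphi\subset\mathcal O\}.$$
These are $B$-modules on which $H$ acts $B$-linearly.

For $t\in\mathbb C^\times$, the character $t^\nu:m\mapsto t^{\nu(m)}$ of $M$ is unramified and is inverted by $\sigma$. These characters form a connected group, so they lie in $X$. Translation by them gives a grading
$$B=\bigoplus_{k\in\mathbb Z}B_k,\qquad B_k=\{b:\ b(t^\nu\chi)=t^kb(\chi)\text{ for all }t,\chi\},$$
in which $b_m$ has degree $\nu(m)$. Thus $W$ is graded, and $p\in P$ raises degrees by $\nu(p)$.

For $w\in W$, let $w_{\le k}$ be the sum of its components of degree at most $k$, and put $w_{\le-\infty}=0$.

**Lemma 2.** *The natural map $\iota:(J_B)_H\to(I_B)_H$ is injective.*

*Proof.* For $n\in\mathbb Z$ and $\varphi\in I_B$, define
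$$\boxed{\,(T_n\varphi)(g)=\varphi(g)_{\le\, n-\nu(g)}\,}$$
By (2),
$$(T_n\varphi)(gp)=\big(p^{-1}\varphi(g)\big)_{\le\, n-\nu(g)-\nu(p)}=p^{-1}(T_n\varphi)(g).$$
Near a point of $\mathcal O$, both $\varphi$ and $\nu$ are constant, hence so is $T_n\varphi$. Near a point outside $\mathcal O$, the function $\varphi$ is a constant vector with finitely many nonzero components, while $\nu$ tends to $+\infty$. So $T_n\varphi$ vanishes near that point. Hence $T_n$ is a $\mathbb C$-linear map $I_B\to J_B$. It commutes with $H$, because $\nu$ is left $H$-invariant.

Let $\varphi\in J_B$. On the compact set $K\cap\operatorname{supp}\varphi\subset\mathcal O$, the function $\nu$ is bounded and $\varphi$ takes finitely many values. So for large $n$ we have $T_n\varphi=\varphi$ on $K$, and hence on $G$. If $\varphi=\sum_i(h_i\psi_i-\psi_i)$ with $h_i\in H$ and $\psi_i\in I_B$, then for such $n$
$$\varphi=T_n\varphi=\sum_i\big(h_iT_n\psi_i-T_n\psi_i\big)\in J_B(H).\qquad∎$$

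*Example.* Take $G=\mathrm{SL}_2(F)$, $H$ the diagonal torus, $P$ the stabilizer of the line through $(1,1)$, and $\delta=1$. Then $I_B$ is the space of functions in $C_c^\infty(F^2\smallsetminus\{0\})$ that are invariant under scaling by units. The operator $T_n$ is multiplication by the indicator function of the open, closed, $H$-stable set $\{(a_1,a_2):2\,\mathrm{val}(a_1a_2)\le n\}$. It is not $B$-linear, and it does not descend to a single $I_\chi$.

## 5. One double coset at a time

This section recalls standard Mackey theory, with proofs. For $x\in G$ put
$$S_x=H\cap xPx^{-1},\qquad I(x)=\mathrm{ind}_{S_x}^HW,$$
where $s\in S_x$ acts on $W$ as $x^{-1}sx$.

By (A) and (C), there are open sets $\mathcal O=\Omega_0\subset\Omega_1\subset\dots\subset\Omega_r=G$ such that each $\Omega_i\smallsetminus\Omega_{i-1}$ is a non-open double coset $Hx_iP$. Let $I^i$ consist of the elements of $I_B$ supported in $\Omega_i$. For any choice of the representatives $x_i$, the maps $\varphi\mapsto(h\mapsto\varphi(hx))$ give $B$-linear $H$-isomorphisms
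$$J_B\cong\bigoplus_{x\in\mathcal W}I(x),\qquad I^i/I^{i-1}\cong I(x_i).\tag{4}$$

To see this, choose a continuous section of $G\to G/P$, by patching local sections over a finite partition into compact open sets. It identifies $I^i$ with $C_c^\infty(\Omega_i/P,W)$. Since $H/S_x\cong HxP/P$ by (C), it also identifies $I(x)$ with $C_c^\infty(HxP/P,W)$. The maps in (4) become restriction maps, and (C) applies. The same argument works for $J_\chi$.

**Lemma 3** (Frobenius reciprocity; cf. [BZ1, 2.29]). *Let $E$ be a smooth representation of a closed subgroup $S\subset H$, and let $\Delta:S\to\mathbb R_{>0}$ be the modular character. There is a surjection $\alpha:E\to(\mathrm{ind}_S^HE)_H$, natural in $E$, with*
$$\alpha(se)=\Delta(s)\alpha(e)\qquad(s\in S,\ e\in E).$$
*If $S$ is unimodular, then $\varphi\mapsto\int_{H/S}[\varphi(h)]\,dh$ induces an isomorphism $(\mathrm{ind}_S^HE)_H\to E_S$.*

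*Proof.* Take a left Haar measure on $S$, with the convention $\int_S f(s's)\,ds'=\Delta(s)\int_S f(s')\,ds'$. Define an $H$-map
$$\mathrm{Av}:C_c^\infty(H,E)\to\mathrm{ind}_S^HE,\qquad(\mathrm{Av}\,\psi)(h)=\int_Ss\,\psi(hs)\,ds.$$
It is surjective: given $\varphi$, choose $\beta\in C_c^\infty(H)$ with $\int_S\beta(hs)\,ds=1$ on $\operatorname{supp}\varphi$; then $\varphi=\mathrm{Av}(\beta\varphi)$.

By uniqueness of Haar measure, $\psi\mapsto\int_H\psi$ identifies $C_c^\infty(H,E)_H$ with $E$. So $\mathrm{Av}$ induces a surjection $\alpha$. Replacing $\psi$ by $h\mapsto s\,\psi(hs)$ multiplies $\mathrm{Av}\,\psi$ by $\Delta(s)$. Since $H$ is unimodular, it replaces $\int_H\psi$ by $s\int_H\psi$. This proves the formula for $\alpha(se)$.

If $\Delta=1$, then $\alpha$ factors through a surjection $E_S\to(\mathrm{ind}_S^HE)_H$. The stated integral is a left inverse of this surjection, since $\int_{H/S}[\mathrm{Av}\,\psi]=[\int_H\psi]$. ∎

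## 6. The non-open double cosets

**Lemma 4.** *Every non-open double coset has a representative $x$ such that $I(x)_H$ is annihilated by a nonzero product $q_x$ of factors $1-cb_m$.*

*Proof.* Let $x$ be any representative, and put $P'=xPx^{-1}$, with unipotent radical $U'$. By (A), $P'$ contains a $\sigma$-stable maximal split torus. Choose a cocharacter $\lambda$ of this torus such that $\mathfrak p'$ is the sum of the non-negative weight spaces of $\lambda$. The centralizer $M'$ of $\lambda$ is a Levi subgroup of $P'$. After multiplying $x$ on the right by an element of $U$, we may assume $M'=xMx^{-1}$. We let $P'$ act on $V$ and $W$ through $p'\mapsto x^{-1}p'x$.

The cocharacters $\lambda$ and $\sigma\lambda$ commute. Let $\mathfrak g_{k,l}$ be the subspace of $\mathfrak g$ on which they have weights $k$ and $l$. Then
$$\sigma\mathfrak g_{k,l}=\mathfrak g_{l,k},\qquad\dim\mathfrak g_{k,l}=\dim\mathfrak g_{-k,-l},\qquad\mathfrak u'=\bigoplus_{k>0}\mathfrak g_{k,l},\qquad\sigma\mathfrak p'=\bigoplus_{l\ge0}\mathfrak g_{k,l}.$$
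The cocharacter $\mu=\lambda\cdot\sigma\lambda$ is fixed by $\sigma$ and has connected image, so it takes values in $H$. Put
$$z=\mu(\varpi)\in S_x,\qquad m=x^{-1}zx\in M.$$

*Step 1: $b_m$ has positive degree.* By (2),
$$\nu(m)=2\sum_{k>0,\ l\in\mathbb Z}(k+l)\dim\mathfrak g_{k,l}.$$
The terms with $l<0$ cancel under $(k,l)\mapsto(-l,-k)$. The remaining terms have $k+l>0$, and the corresponding spaces add up to $\mathfrak u'\cap\sigma\mathfrak p'$. This space is nonzero by (3) and Lemma 1. So $\nu(m)>0$.

*Step 2: passage to a Jacquet module.* The cocharacter $\sigma\lambda$ defines a parabolic subgroup $LN$ of $M'$, with $\mathfrak l=\mathfrak g_{0,0}$ and $\mathfrak n=\bigoplus_{l>0}\mathfrak g_{0,l}$. The element $z$ is central in $L$.

Let $Y\in\mathfrak n$. Then $\sigma Y\in\mathfrak u'$. The element $Y+\sigma Y\in\mathfrak h\cap\mathfrak p'$ is nilpotent, because all its $\mu$-weights are positive. So $s=\exp(Y+\sigma Y)$ is a unipotent element of $S_x$, and its image in $P'/U'=M'$ is $\exp Y$.

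A unipotent element generates a relatively compact group, so $\Delta$ and all unramified characters are trivial on it. Thus $\Delta(s)=1$, and $s$ acts on $W=V\otimes B$ as $(\exp Y)\otimes1$. Since $N=\exp\mathfrak n$, the $B$-linear surjection of Lemma 3 factors through a surjection
$$\alpha:V_N\otimes B\to I(x)_H.$$

*Step 3: the polynomial.* By (B), $V_N$ is generated by the finite-dimensional space of vectors fixed by some compact open subgroup of $L$. The central element $z$ preserves this space. Let $c_1,\dots,c_a\in\mathbb C^\times$ be its eigenvalues there, with multiplicity. Then $\prod_i(z-c_i)=0$ on all of $V_N$.

The element $z$ acts on $V_N\otimes B$ as $z\otimes b_m$, so Lemma 3 gives
$$\alpha\circ(z\otimes1)=\Delta(z)\,b_m^{-1}\,\alpha.$$
Hence $\prod_i(\Delta(z)b_m^{-1}-c_i)$ annihilates $I(x)_H$. Up to a unit of $B$, this product is
$$q_x=\prod_i\big(1-c_i\,\Delta(z)^{-1}b_m\big).$$
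By Step 1, the component of degree $0$ of $q_x$ is $1$. So $q_x\ne0$. ∎

## 7. Proof of the theorem

**Part (i).** Let $x\in\mathcal W$. By Lemma 1, $S_x=xM_xx^{-1}$ is unimodular, and every $\chi\in X$ is trivial on $M_x$. So the first isomorphism of (4), applied to $J_\chi$, and Lemma 3 give (i). In the same way, the integral (1) identifies $(J_B)_H$ with $D\otimes B$, compatibly with evaluation at $\chi$.

**Part (ii).** Choose the representatives $x_i$ as in Lemma 4, and put $q=\prod_{i=1}^rq_{x_i}$. It is nonzero because $B$ is a domain. By (4) and Lemma 4,
$$q_{x_i}I^i\subset I^{i-1}+I_B(H),\qquad\text{hence}\qquad qI_B\subset J_B+I_B(H).$$
So the image of the $B$-linear map $\iota$ contains $q\,(I_B)_H$. By Lemma 2, $\iota$ is injective. We can therefore define a $B$-linear map
$$R:(I_B)_H\to(J_B)_H=D\otimes B,\qquad R(e)=\iota^{-1}(qe).$$
It satisfies
$$\iota R=q,\qquad R\iota=q.\tag{5}$$

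Now specialize. The compact group $K\cap P$ acts trivially on $B$. So restriction to $K$ identifies $I_B$ with $I\otimes B$ and $J_B$ with $J\otimes B$, where $J\subset I$ consists of the functions supported in $K\cap\mathcal O$. Hence evaluation at $\chi$ identifies $I_\chi$ and $J_\chi$, as $H$-modules, with the reductions of $I_B$ and $J_B$ modulo the maximal ideal of $\chi$.

This reduction commutes with taking coinvariants, since both operations are quotients. So $\iota$ reduces to the natural map $\iota_\chi:(J_\chi)_H\to(I_\chi)_H$, and (5) reduces to
$$\iota_\chi R_\chi=q(\chi),\qquad R_\chi\iota_\chi=q(\chi).$$
If $q(\chi)\neq0$, then $\iota_\chi$ is an isomorphism with inverse $q(\chi)^{-1}R_\chi$.

**Part (iii).** By definition, $j(\chi,\eta)=\eta\circ\iota_\chi^{-1}$. For $\varphi\in I$, the element $\varphi\otimes1\in I_B$ specializes to $\varphi_\chi$. Therefore
$$q(\chi)\langle j(\chi,\eta),\varphi_\chi\rangle=\eta\big(R_\chi[\varphi_\chi]\big).$$
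The right side is the value at $\chi$ of $(\eta\otimes\mathrm{id}_B)\big(R[\varphi\otimes1]\big)\in B$. ∎

## 8. The auxiliary statements of Blanc and Delorme

The proof of the theorem is complete. On the way to it, [BD] record two further kinds of statement. We note that they hold with the same $q$.

**Extension over $B$** [BD, Théorème 1(iii)]. Let $\xi:(J_B)_H\to B$ be $B$-linear. By (5), $\tilde\xi=\xi R$ satisfies $\tilde\xi\iota=q\xi$. It is the only $B$-linear solution, since any solution satisfies $q\tilde\xi=\tilde\xi\iota R=q\,\xi R$.

**Higher homology** [BD, Théorèmes 1(i), 1(ii), 2(i)]. These statements were the tools of the original proof, and are not needed above. To recover them, one uses the long exact sequence and three standard properties of smooth homology (see [Ca, Appendix] and [HS, §§2, 4]):

* $H_n(H,\mathrm{ind}_S^HE)=H_n(S,E\otimes\Delta^{-1})$;
* $H_n(S,E)=H_n(S/S_+,E_{S_+})$ if the closed normal subgroup $S_+$ is an increasing union of compact groups;
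* central elements act trivially on homology.

The first property, with (4) and Lemma 1, gives
$$H_n(H,J_\chi)=\bigoplus_{x\in\mathcal W}H_n(M_x,V),\qquad H_n(H,J_B)=\bigoplus_{x\in\mathcal W}H_n(M_x,V)\otimes B.$$

For $x$ as in Lemma 4, the group $S_x\subset P'\cap\sigma P'$ lies in the parabolic subgroup defined by $\mu$. Let $S_+$ be its intersection with the unipotent radical of that parabolic. Then $z$ is central in $S_x/S_+$, and $S_+$ contains the elements $\exp(Y+\sigma Y)$. By Steps 2 and 3, $\prod_i(z-c_i\Delta(z)^{-1}b_m)$ vanishes on $(W\otimes\Delta^{-1})_{S_+}$. As in [BD], the three properties now show that $q_x$ annihilates $H_n(H,I(x))$. By the long exact sequence, $q$ annihilates $H_n(H,I_B/J_B)$ for all $n$.
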